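\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\wt}{wt}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}

\title[The Deligne--Ihara problem]{The Deligne--Ihara freeness problem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
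The Deligne--Ihara conjecture, proved by Brown, says that the Hopf algebra of motivic multiple zeta values (MZV's) modulo $\zeta(2)$ is cofree. Deligne proved the corresponding statement for cyclotomic MZV's of level $N=2,3,4,8$. By work of Goncharov, the picture is different at prime levels $N\geq 5$.

We solve the same problem over $\Fq(\theta)$, for every $q$ and every level $N$. The algebra of $N$th cyclotomic MZV's modulo $\zeta_A(q-1)$ is a Hopf algebra under deconcatenation, which extends results of Mishiba and Tsui for $N=1$. We prove that it is cofree, count its cogenerators in each weight, and show that its primitive elements are given by Carlitz polylogarithms of depth one. To our knowledge, these three statements are new even for $N=1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{The classical setting}

Fix an integer $N\geq1$. The cyclotomic multiple zeta values (MZV's for short) of level $N$ are the numbers
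\[
\sum_{k_1>\dots>k_r>0}\frac{\epsilon_1^{k_1}\cdots\epsilon_r^{k_r}}{k_1^{s_1}\cdots k_r^{s_r}},
\qquad \epsilon_i^N=1,\quad s_i\geq1,\quad (s_1,\epsilon_1)\neq(1,1).
\]
Their motivic versions carry a coaction, computed by Goncharov \cite{Gon05} and Brown \cite{Bro12}. Setting the powers of $2\pi i$ equal to zero gives a connected graded Hopf algebra. Its spectrum is the pro-unipotent group through which the motivic Galois group acts on the paths of $\mathbb P^1\setminus(\{0,\infty\}\cup\mu_N)$, see \cite{DG05}.

A central question is whether this group is free. Equivalently, one asks whether the Hopf algebra is \emph{cofree}, that is, isomorphic as a graded coalgebra to a tensor coalgebra $T(V)=\bigoplus_{n\geq0}V^{\otimes n}$ with the deconcatenation coproduct.

\subsubsection{Level $N=1$}
Freeness is the conjecture of Deligne and Ihara. Brown \cite{Bro12} proved it together with the spanning part of Hoffman's conjecture.

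\begin{theorem}[Brown]
The Hopf algebra of motivic MZV's modulo $\zeta^{\mathfrak m}(2)$ is isomorphic to $T(V)$, where $V$ has one basis vector in each odd weight $\geq3$. The comodule of all motivic MZV's is isomorphic to $\mathbb Q[\zeta^{\mathfrak m}(2)]\otimes T(V)$.
\end{theorem}

\subsubsection{Higher levels}
Deligne \cite{Del10} proved freeness for $N=2,3,4,8$. For prime $N\geq5$, Goncharov \cite{Gon01} showed that the generators of weight one satisfy quadratic relations.

\subsection{The function field setting}

Let $A=\Fq[\theta]$, where $q$ is a power of a prime $p$. Let $\Gamma$ be the group of $N$th roots of unity in $\overline{\mathbb F}_q$ and $\gamma$ its order. We put $k_N=\Fq(\Gamma)$ and $K_N=k_N(\theta)$. Thakur \cite{Tha04} for $N=1$, and Harada \cite{Har23} in general, defined the cyclotomic MZV's
\begin{equation}\label{eq:zeta}
\zeta_A(x_{s_1,\epsilon_1}\cdots x_{s_r,\epsilon_r})
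=\sum\frac{\epsilon_1^{\deg a_1}\cdots\epsilon_r^{\deg a_r}}{a_1^{s_1}\cdots a_r^{s_r}}\in k_N(\!(1/\theta)\!).
\end{equation}
Here the $a_i\in A$ are monic with $\deg a_1>\dots>\deg a_r$. We index these values by words in letters $x_{s,\epsilon}$ with $s\geq1$ and $\epsilon\in\Gamma$. The word in \eqref{eq:zeta} has weight $s_1+\dots+s_r$ and depth $r$, and the empty word has value $1$.

Let $\cZ_w$ be the $K_N$-span of the values of weight $w$. Then $\cZ=\bigoplus_{w\geq0}\cZ_w$ is a graded algebra. The Carlitz zeta value
\[
\omega=\zeta_A(q-1)=\zeta_A(x_{q-1,1})
\]
plays the role of $\zeta(2)$. We put $\cA=\cZ/\omega\cZ$ and write $\bar z$ for the class of $z\in\cZ$. For $N=1$, Mishiba and Tsui (see \cite{Tsu26}) showed that $\cA$ is a Hopf algebra which coacts on $\cZ$. The question of Deligne and Ihara can therefore be asked about the values themselves.

\begin{problem}\label{prob}
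Is $\cA$ a cofree Hopf algebra? If so, what are its cogenerators?
\end{problem}

\subsection{Statement of the main theorems}

\subsubsection{Main results}
We solve Problem \ref{prob} for all $q$ and $N$. The first result provides the Hopf algebra at every level.

\begin{theoremx}[The coaction]\label{thm:A}
The formulas
\[
\delta(\zeta_A(u))=\sum_{u=u'u''}\zeta_A(u')\otimes\overline{\zeta_A(u'')},
\qquad
\Delta(\overline{\zeta_A(u)})=\sum_{u=u'u''}\overline{\zeta_A(u')}\otimes\overline{\zeta_A(u'')}
\]
define homomorphisms of $K_N$-algebras $\delta\colon\cZ\to\cZ\otimes\cA$ and $\Delta\colon\cA\to\cA\otimes\cA$. They make $\cA$ a connected graded Hopf algebra and $\cZ$ an $\cA$-comodule.
\end{theoremx}

For $w\geq1$ we put
\[
n(w)=\#\{s:\ 1\leq s\leq w,\ s\equiv w \bmod (q-1),\ q\nmid s\}
\]
and
\[
e_N(w)=\begin{cases}\gamma\, n(w)-1&\text{if } q-1\mid w,\\ \gamma\, n(w)&\text{otherwise.}\end{cases}
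\]
The next statement is our main theorem.

\begin{theoremx}[Deligne--Ihara freeness in positive characteristic]\label{thm:B}
The graded dual of $\cA$ is a free associative algebra with $e_N(w)$ generators in each weight $w\geq1$. Thus, if $V=\bigoplus_{w\geq1}V_w$ with $\dim_{K_N}V_w=e_N(w)$, there are compatible isomorphisms
\[
\cA\simeq T(V),\qquad \cZ\simeq K_N[\omega]\otimes T(V)
\]
of graded coalgebras and of graded comodules respectively.
\end{theoremx}

For $N=1$ the sequence $e_1(w)$ begins with $0,0,1,1,2,2$ if $q=2$, and with $1,0,1,1,2,1$ if $q=3$. It grows linearly in $w$, whereas the classical number of generators is bounded. The last theorem shows where these generators come from. Put $\ell_d=\prod_{i=1}^d(\theta-\theta^{q^i})$ and
\[
\cP_w=\{z\in\cZ_w:\ \delta(z)=z\otimes1+1\otimes\bar z\}.
\]

\begin{theoremx}[Primitive elements have depth one]\label{thm:C}
For $w\geq1$ the space $\cP_w$ has dimension $\gamma\,n(w)$ and maps onto the primitive elements of weight $w$ of $\cA$. It is the $K_N$-span of the twisted Carlitz polylogarithms
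\begin{equation}\label{eq:depthone}
\sum_{d\geq0}\frac{\epsilon^d\,(\theta^{qj})^{q^d}}{\ell_d^{\,w}},\qquad \epsilon\in\Gamma,\quad 0\leq j<\frac{w}{q-1}.
\end{equation}
\end{theoremx}

The isomorphisms of Theorem \ref{thm:B} concern coproducts only, and we make no claim about the shuffle product of $T(V)$. We work throughout with the explicit Hopf algebra $\cA$. We neither use nor prove a Tannakian description of it.

\subsubsection{Known results}
\begin{itemize}
\item \emph{Linear structure.} For $N=1$ a basis of $\cZ_w$ was obtained through the work of Ngo Dac \cite{ND21}, Chang--Chen--Mishiba \cite{CCM23} and Im--Kim--Le--Ngo Dac--Pham \cite{IKLNDP1}. The latter authors treated all levels in \cite{IKLNDP2}. Their theorem, recalled as Theorem \ref{thm:basis}, is the only transcendence result that we use.
\item \emph{Products.} Lai \cite{Lai26} gave a polynomial basis of the multizeta algebra.
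\item \emph{Coproducts.} Hopf algebra structures on the space of formal words were constructed in \cite{IKLNDP3}. On the side of values, Mishiba \cite{Mis26} constructed an involution of $\cA$ for $N=1$. He also defined a coaction by means of Carlitz multiple polylogarithms, and Tsui \cite{Tsu26} proved his conjecture that MZV's give the same coaction. The case $N=1$ of Theorem \ref{thm:A} is thus due to them.
\end{itemize}
We are not aware of an earlier determination of the coalgebra $\cA$ at any level. Freeness cannot be read off from the dimensions, because the number of generators is not known beforehand.

\subsection{Outline of the proof and plan of the paper}

\subsubsection{Part A: relations and freeness}
\begin{itemize}
\item[(A1)] We pass to Carlitz multiple polylogarithms (CMPL's for short) and give a spanning family of their linear relations. For $N=1$, relations of this shape go back to Todd \cite{Tod18}. They appear in \cite{CCM23} and, as carry relations, in \cite{IKND26}.
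\item[(A2)] We deconcatenate these relations. The result obeys a Leibniz rule, up to a term which dies modulo $\omega$. This gives the coaction.
\item[(A3)] Dually, $\cA^\vee$ is cut out of a free algebra by operators which behave like derivations. We deduce that it is free. The argument is modelled on the proof of the Lane--Kharchenko theorem on invariants of free algebras \cite{Kha78}.
\end{itemize}

\subsubsection{Part B: sums of depth one}
\begin{itemize}
\item[(B1)] We show that every linear relation among the sums \eqref{eq:depthone} comes from a rational telescoping sum. This step is in the spirit of Karr's theory of summation \cite{Kar81}.
\item[(B2)] We bound the space of solutions of the resulting difference equation. The bound matches the number of generators found in Part A.
\end{itemize}

\subsubsection{Plan of the paper}
In \S\ref{sec:1} we fix notation and carry out (A1). Steps (A2) and (A3) occupy \S\ref{sec:2} and \S\ref{sec:3}, and Part B occupies \S\ref{sec:4}. The main theorems are deduced in \S\ref{sec:5}.

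\section{Cyclotomic MZV's, CMPL's and their relations}\label{sec:1}

\subsection{Notation}

Vector spaces and tensor products are over $K_N$ unless stated otherwise. Note that $p\nmid\gamma$.

Let $\fC=\bigoplus_w\fC_w$ be the vector space with basis the words, graded by the weight $\wt$. The empty word is written $1$. We put
\[
x_s=x_{s,1},\qquad \eta=x_{q-1}.
\]
Juxtaposition denotes concatenation. We define a bilinear operation $\circ$, which merges two adjacent letters, by
\[
(u\,x_{s,\epsilon})\circ(x_{s',\epsilon'}\,v)=u\,x_{s+s',\epsilon\epsilon'}\,v,\qquad 1\circ v=u\circ1=0 .
\]
The stuffle product is defined by $1*u=u*1=u$ and, for letters $x,y$,
\[
xu*yv=x(u*yv)+y(xu*v)+(x\circ y)(u*v).
\]
Together with the deconcatenation $\Delta(u)=\sum_{u=u'u''}u'\otimes u''$, it makes $\fC$ a commutative connected graded Hopf algebra. This is proved in \cite{Hof00}; the identities involved have integer coefficients, so they hold in every characteristic. In particular
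\begin{equation}\label{eq:eta}
\Delta(\eta*v)=\sum_{v=v'v''}\bigl((\eta*v')\otimes v''+v'\otimes(\eta*v'')\bigr).
\end{equation}

\subsection{Carlitz multiple polylogarithms}

For $d\geq0$ we define linear maps $\Si_d,\Si_{<d}\colon\fC\to K_N$ by $\Si_d(1)=0$, $\Si_{<d}(1)=1$ and
\[
\Si_d(x_{s,\epsilon}u)=\frac{\epsilon^d}{\ell_d^{\,s}}\Si_{<d}(u),\qquad
\Si_{<d}(x_{s,\epsilon}u)=\sum_{0\leq i<d}\Si_i(x_{s,\epsilon}u).
\]
Then $\Si_{<d}(u*v)=\Si_{<d}(u)\Si_{<d}(v)$. The CMPL attached to $u$ is the limit $\Li(u)=\lim_d\Si_{<d}(u)$ in $k_N(\!(1/\theta)\!)$.

We call a word \emph{reduced} if none of its letters has weight divisible by $q$.

\begin{theorem}[{Im--Kim--Le--Ngo Dac--Pham \cite{IKLNDP2}}]\label{thm:basis}
For all $N$ and $w$, the values $\Li(u)$, with $u$ running through the reduced words of weight $w$, form a $K_N$-basis of $\cZ_w$.
\end{theorem}

We will need the well-known identity
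\begin{equation}\label{eq:sum}
\Si_{<d}(\eta)=\frac{(\theta-\theta^{q^d})^q}{\ell_1\,\ell_d^{\,q-1}}\qquad(d\geq0).
\end{equation}
It follows by induction on $d$ from $(\theta-\theta^{q^d})^q+\ell_1=\theta-\theta^{q^{d+1}}$. For $d\geq1$ it can be rewritten as Thakur's relation \cite{Tha09}
\begin{equation}\label{eq:fund}
\ell_1\,\ell_d^{-1}\Si_{<d}(\eta)=\ell_{d-1}^{-q}.
\end{equation}

\subsection{The linear relations among CMPL's}

For $u,v\in\fC$ and $\epsilon\in\Gamma$ we put
\begin{align*}
\alpha_\epsilon(u,v)&=u\,x_{q,\epsilon}\,v+u\,(x_{q,\epsilon}\circ v),\\
\beta_\epsilon(u,v)&=u\,x_{1,\epsilon}\,v+(u\circ x_{1,\epsilon})\,v,\\
\rho_\epsilon(u,v)&=\alpha_\epsilon(u,v)-\epsilon^{-1}\ell_1\,\beta_\epsilon(u,\eta*v).
\end{align*}
If $u$ and $v$ are words, then $\rho_\epsilon(u,v)$ is homogeneous of weight $\wt u+\wt v+q$. Let $\fR=\bigoplus_w\fR_w$ be the span of all these elements.

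\begin{lemma}\label{lem:trunc}
Let $u,v$ be words and $d\geq1$. Then
\[
\Si_{<d}(\rho_\epsilon(u,v))=
\begin{cases}
\epsilon^{d-1}\ell_{d-1}^{-q}\Si_{<d}(v)&\text{if }u=1,\\
0&\text{otherwise.}
\end{cases}
\]
In particular $\Li(\rho_\epsilon(u,v))=0$.
\end{lemma}

\begin{proof}
Put $a_{-1}=0$ and $a_d=\epsilon^d\ell_d^{-q}\Si_{<d+1}(v)$ for $d\geq0$. By the definitions and \eqref{eq:fund}, for all $d\geq0$ we have
\[
\Si_d(\alpha_\epsilon(1,v))=a_d,\qquad
\epsilon^{-1}\ell_1\Si_d\bigl(x_{1,\epsilon}(\eta*v)\bigr)=a_{d-1}.
\]
Summing gives $\Si_{<d}(\rho_\epsilon(1,v))=a_{d-1}$, which tends to $0$.

If $x$ is a letter, then
\[
\rho_\epsilon(x,v)=x\,\rho_\epsilon(1,v)-\epsilon^{-1}\ell_1(x\circ x_{1,\epsilon})(\eta*v).
\]
Hence $\Si_d(\rho_\epsilon(x,v))=\Si_d(x)(a_{d-1}-a_{d-1})=0$ for all $d$. The case of a longer word follows from $\rho_\epsilon(u_0x,v)=u_0\,\rho_\epsilon(x,v)$.
\end{proof}

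\begin{proposition}\label{prop:kernel}
The map $\Li$ induces an isomorphism of graded algebras $(\fC,*)/\fR\simeq\cZ$.
\end{proposition}

\begin{proof}
Let $d(w)$ be the number of reduced words of weight $w$. We claim that $\dim\fC_w/\fR_w\leq d(w)$.

The coefficients of the $\rho_\epsilon(u,v)$ lie in $k_N[\theta]$. Setting $\theta=0$ turns $\rho_\epsilon$ into $\alpha_\epsilon$ and cannot increase the rank. So it suffices to show that, over $k_N$, the reduced words span all words modulo the $\alpha_\epsilon(u,v)$. These elements give the congruences
\[
u\,x_{q,\epsilon}\equiv0,\qquad
u\,x_{q,\epsilon}\,x_{s,\epsilon'}\,v\equiv-u\,x_{s+q,\epsilon\epsilon'}\,v .
\]
Suppose that a word contains a letter $x_{hq,\epsilon}$. The second congruence, read backwards, replaces this letter by $\pm x_q\cdots x_q\,x_{q,\epsilon}$, a string of $h$ letters. If the string ends the word, the word is congruent to $0$. Otherwise we absorb the $h$ letters into the following one and obtain, up to sign, a word of smaller depth than the original. The claim follows by induction on the depth.

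By Lemma \ref{lem:trunc}, $\Li$ vanishes on $\fR_w$. By Theorem \ref{thm:basis}, its image contains $\cZ_w$, which has dimension $d(w)$. Hence $\Li$ maps $\fC_w/\fR_w$ isomorphically onto $\cZ_w$. It is multiplicative because each $\Si_{<d}$ is.
\end{proof}

\subsection{From MZV's to CMPL's}\label{sec:goss}

We express MZV's through CMPL's using the generating series of Goss polynomials \cite{Gos80}. For $N=1$, the passage between the two families is also studied in \cite{Hu26,HHLL26}.

Put $\xi_0=1$ and $\xi_i=(-1)^i\,x_{q-1}\,x_{q(q-1)}\cdots x_{q^{i-1}(q-1)}$ for $i\geq1$. For $1\leq k\leq s$ let $g_{s,k}$ be the coefficient of $z^{s-1}$ in
\[
\Bigl(\sum_{i\geq0}\xi_iz^{q^i}\Bigr)^{k-1}\in(\fC,*)[[z]].
\]
It has weight $s-k$. We define a graded linear map $\phi\colon\fC\to\fC$ by $\phi(1)=1$ and
\[
\phi(x_{s,\epsilon}u)=\sum_{k=1}^s x_{k,\epsilon}\bigl(g_{s,k}*\phi(u)\bigr).
\]

\begin{lemma}\label{lem:goss}
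We have $\zeta_A(u)=\Li(\phi(u))$ for every word $u$. Moreover $\Li(\eta)=\omega$, and $\Li(\xi_i)\in\omega\cZ$ for $i\geq1$.
\end{lemma}

\begin{proof}
Let $E_d(z)=z\prod(1-z/a)$, the product being over the nonzero $a\in A$ of degree $<d$. By Carlitz \cite{Car35} (see \cite[Chapter 3]{Gos96}), $E_d$ is $\Fq$-linear and $E_d(\theta^d)=\ell_d$. Comparing roots and linear terms gives $E_{d+1}=E_d-\ell_d^{1-q}E_d^q$. On the other hand $\Si_d(\xi_i)=-\ell_d^{1-q}\Si_{<d}(\xi_{i-1})^q$ for $i\geq1$. By induction on $d$,
\[
E_d(z)=\sum_{i\geq0}\Si_{<d}(\xi_i)\,z^{q^i}.
\]
The roots of $1-E_d(z)/\ell_d$ are the monic polynomials of degree $d$. Taking the logarithmic derivative, we get
\[
\sum_{s\geq1}z^{s-1}\sum_{\substack{a\text{ monic}\\ \deg a=d}}a^{-s}
=\sum_{k\geq1}\ell_d^{-k}E_d(z)^{k-1}.
\]
Thus the inner sum on the left equals $\sum_k\ell_d^{-k}\Si_{<d}(g_{s,k})$. By induction on the depth, the part of the sum \eqref{eq:zeta} for $u$ with $\deg a_1=d$ equals $\Si_d(\phi(u))$. This proves the first assertion. Since $g_{s,k}=0$ for $0<s-k<q-1$, we have $\phi(\eta)=\eta$, and so $\Li(\eta)=\omega$.

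Finally $E_d(z)$ tends to $\widetilde\pi^{-1}\exp_C(\widetilde\pi z)$, where $\exp_C\in\Fq(\theta)[[z]]$ is the Carlitz exponential and $\widetilde\pi$ is its period. So $\Li(\xi_i)\in\Fq(\theta)\,\widetilde\pi^{q^i-1}$. As $\Li(\xi_1)=-\omega\neq0$, it follows that $\Li(\xi_i)\in\Fq(\theta)\,\omega^{(q^i-1)/(q-1)}$.
\end{proof}

\section{The coaction}\label{sec:2}

\subsection{Deconcatenation of the relations}

Both the coaction and the freeness rest on the following identity.

\begin{proposition}\label{prop:leibniz}
For all words $u,v$ and all $\epsilon\in\Gamma$,
\begin{align*}
\Delta\rho_\epsilon(u,v)={}&\sum_{u=u'u''}u'\otimes\rho_\epsilon(u'',v)
+\sum_{v=v'v''}\rho_\epsilon(u,v')\otimes v''\\
&-\epsilon^{-1}\ell_1\sum_{v=v'v''}\beta_\epsilon(u,v')\otimes(\eta*v'').
\end{align*}
\end{proposition}

\begin{proof}
Let $\kappa$ stand for $\alpha_\epsilon$ or $\beta_\epsilon$. Each word in $\kappa(u,v)$ has a distinguished letter, namely the inserted or merged one. We sort the cuts according to whether they lie to the left or to the right of it. Since merging with the empty word gives zero, we obtain
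\[
\Delta\kappa(u,v)=\sum_{u=u'u''}u'\otimes\kappa(u'',v)+\sum_{v=v'v''}\kappa(u,v')\otimes v''.
\]
Now apply this to $\alpha_\epsilon(u,v)$ and to $\beta_\epsilon(u,\eta*v)$, and use \eqref{eq:eta}.
\end{proof}

\subsection{The Hopf algebra}\label{sec:hopf}

Put $\fJ=\fR+\eta*\fC$. By Proposition \ref{prop:kernel} and Lemma \ref{lem:goss}, this is an ideal and $\Li$ identifies $\fC/\fJ$ with $\cA$. Proposition \ref{prop:leibniz} and \eqref{eq:eta} show that
\[
\Delta(\fR)\subset\fR\otimes\fC+\fC\otimes\fJ,\qquad
\Delta(\fJ)\subset\fJ\otimes\fC+\fC\otimes\fJ .
\]
Therefore $\cA$ is a connected graded bialgebra, hence a Hopf algebra. Moreover deconcatenation induces a coaction $\delta\colon\cZ\to\cZ\otimes\cA$, which is a homomorphism of algebras.

To compute it we use the homomorphism of algebras
\[
\delta_0=(\id\otimes\overline{\Li})\circ\Delta\colon\fC\to\fC\otimes\cA ,
\]
which satisfies $\delta\circ\Li=(\Li\otimes\id)\circ\delta_0$. If $x$ is a letter and $\delta_0(v)=\sum_iv_i\otimes c_i$, then
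\begin{equation}\label{eq:first}
\delta_0(xv)=1\otimes\overline{\Li(xv)}+\sum_i xv_i\otimes c_i .
\end{equation}

\begin{proposition}\label{prop:zeta}
For every word $u$ we have
\[
\delta(\zeta_A(u))=\sum_{u=u'u''}\zeta_A(u')\otimes\overline{\zeta_A(u'')}.
\]
\end{proposition}

\begin{proof}
For $1\leq j\leq i$, the suffix of depth $j$ of the word $(-1)^i\xi_i$ has CMPL $\pm\Li(\xi_j)^{q^{i-j}}$. This lies in $\omega\cZ$ by Lemma \ref{lem:goss}. Hence $\delta_0(\xi_i)=\xi_i\otimes1$, and so $\delta_0(g_{s,k})=g_{s,k}\otimes1$.

We show by induction on the depth that
\[
\delta_0(\phi(u))=\sum_{u=u'u''}\phi(u')\otimes\overline{\zeta_A(u'')}.
\]
This is clear for $u=1$. If it holds for $u$, then \eqref{eq:first} gives
\[
\delta_0(\phi(x_{s,\epsilon}u))=1\otimes\overline{\zeta_A(x_{s,\epsilon}u)}
+\sum_{u=u'u''}\sum_{k}x_{k,\epsilon}\bigl(g_{s,k}*\phi(u')\bigr)\otimes\overline{\zeta_A(u'')},
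\]
which is the formula for $x_{s,\epsilon}u$. To conclude, apply $\Li\otimes\id$.
\end{proof}

\subsection{The comodule $\cZ$}

\begin{proposition}\label{prop:comodule}
There is an isomorphism of graded $\cA$-comodules $\cZ\simeq K_N[\omega]\otimes\cA$, where $\cA$ coacts on the second factor only. In particular $\delta(z)=z\otimes1$ if and only if $z\in K_N[\omega]$.
\end{proposition}

\begin{proof}
The element $\omega$ has positive weight and is not a zero divisor. So a homogeneous basis of $\cA$ containing $1$ lifts to a basis of $\cZ$ over $K_N[\omega]$. Let $\pi\colon\cZ\to K_N[\omega]$ be the coordinate along $1$, and put $\Psi=(\pi\otimes\id)\circ\delta$.

The map $\Psi$ is a morphism of graded comodules by coassociativity. It is $K_N[\omega]$-linear because $\delta(\omega)=\omega\otimes1$. Modulo $\omega$, the map $\pi$ becomes the counit and $\Psi$ becomes the identity of $\cA$. Hence $\Psi$ is surjective, by induction on the weight. Both sides have the same dimension in each weight, so $\Psi$ is bijective. The last assertion holds because the only $c\in\cA$ with $\Delta(c)=c\otimes1$ are the scalars.
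\end{proof}

\section{Freeness of the dual algebra}\label{sec:3}

\subsection{Setup}

Let $\cF=\bigoplus_w\fC_w^\vee$ be the graded dual of the coalgebra $\fC$. Its product is
\[
(ab)(u)=\sum_{u=u'u''}a(u')\,b(u''),
\]
so $\cF$ is the free associative algebra on the duals of the letters. The graded dual of $\cA$ is the subalgebra
\[
\cU=\{a\in\cF:\ a(\fJ)=0\}.
\]
For $\epsilon\in\Gamma$ and a word $v$ we define operators $\partial$ and $D_{\epsilon,v}$ on $\cF$ by
\[
(\partial a)(u)=a(\eta*u),\qquad (D_{\epsilon,v}a)(u)=a(\rho_\epsilon(u,v)).
\]
Then $\cU$ is the intersection of the kernels of all these operators.

\begin{lemma}\label{lem:linear}
Let $b\in\cU$ and $a\in\cF$. Then $\partial(ba)=b\,\partial a$. If moreover $\partial a=0$, then $D_{\epsilon,v}(ba)=b\,D_{\epsilon,v}a$ for all $\epsilon$ and $v$.
\end{lemma}

\begin{proof}
By \eqref{eq:eta}, $\partial$ is a derivation. This gives the first formula. For the second, we evaluate $b\otimes a$ on the identity of Proposition \ref{prop:leibniz}. The left side gives $(D_{\epsilon,v}(ba))(u)$, and the first sum on the right gives $(b\,D_{\epsilon,v}a)(u)$. The second sum gives $0$ because $b\in\cU$. The third gives $0$ because $\partial a=0$.
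\end{proof}

\subsection{A system of free generators}

\begin{proposition}\label{prop:free}
The algebra $\cU$ is a free associative algebra on a set of homogeneous elements.
\end{proposition}

\begin{proof}
Let $\cU_+$ and $\cF_+$ be the parts of positive weight, and consider the right ideal $I=\cU_+\cF$ of $\cF$. Choose homogeneous elements $b_i\in\cU_+$ whose classes form a basis of $I/I\cF_+$. They generate $I$, by induction on the weight.

\smallskip\noindent\textbf{Step 1.} \emph{If $\sum_ib_ia_i=0$ with $a_i\in\cF$, then all $a_i$ are zero.}

Suppose not, and take a nontrivial homogeneous relation of least weight. Reducing modulo $I\cF_+$ shows that every $a_i$ lies in $\cF_+$. Write $a_i=\sum_ya_{i,y}\,y$, where $y$ runs through the free generators of $\cF$. Then $\sum_ib_ia_{i,y}=0$ for every $y$. One of these relations is nontrivial and has smaller weight, a contradiction.

\smallskip\noindent\textbf{Step 2.} \emph{If $\sum_ib_ia_i\in\cU$ with $a_i\in\cF$, then all $a_i$ lie in $\cU$.}

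Applying $\partial$ and Lemma \ref{lem:linear} gives $\sum_ib_i\,\partial a_i=0$. By Step 1, $\partial a_i=0$ for all $i$. The second part of Lemma \ref{lem:linear} now applies and gives $\sum_ib_i\,D_{\epsilon,v}a_i=0$. By Step 1 again, $D_{\epsilon,v}a_i=0$ for all $i$, $\epsilon$ and $v$. Hence $a_i\in\cU$.

\smallskip
Since $\cU_+\subset I$, the two steps show that $\cU_+=\bigoplus_ib_i\,\cU$, each summand being a free right $\cU$-module of rank one. By induction on the weight, the monomials in the $b_i$ form a basis of $\cU$.
\end{proof}

\section{Sums of depth one}\label{sec:4}

\subsection{Setup}

We fix $w\geq1$ and let $J$ be the largest integer less than $w/(q-1)$. Since $w-j(q-1)\equiv w+j \pmod q$, we have
\begin{equation}\label{eq:n}
n(w)=J+1-\#\{j:\ 0\leq j\leq J,\ q\mid w+j\}.
\end{equation}
Let $X$ be a variable. Let $\mathcal E$ be the space of families $f=(f_\epsilon)_{\epsilon\in\Gamma}$ with $f_\epsilon\in K_N[X^q]$ and $\deg_Xf_\epsilon\leq qJ$. It has dimension $\gamma(J+1)$. For $f\in\mathcal E$ we put
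\[
L(f)=\sum_{d\geq0}\ell_d^{-w}\sum_{\epsilon\in\Gamma}\epsilon^df_\epsilon(\theta^{q^d}).
\]
Thus $L(\mathcal E)$ is the span of the sums \eqref{eq:depthone}.

For $0\leq j\leq J$ put $r_{j,\epsilon}=x_{w-j(q-1),\epsilon}\,(\eta^{*j})\in\fC_w$. By \eqref{eq:sum},
\[
\Si_d(r_{j,\epsilon})=\ell_1^{-j}\,\ell_d^{-w}\,\epsilon^d\,(\theta-\theta^{q^d})^{qj}.
\]
The powers of $(\theta-X)^q$ form a basis of $K_N[X^q]$. So for every $f\in\mathcal E$ there is a linear combination $r_f$ of the $r_{j,\epsilon}$ such that
\begin{equation}\label{eq:rf}
\Si_d(r_f)=\ell_d^{-w}\sum_{\epsilon\in\Gamma}\epsilon^df_\epsilon(\theta^{q^d})\qquad(d\geq0).
\end{equation}
In particular $L(f)=\Li(r_f)$.

\begin{lemma}\label{lem:prim}
We have $L(\mathcal E)\subset\cP_w$.
\end{lemma}

\begin{proof}
As $\delta_0(\eta^{*j})=\eta^{*j}\otimes1$, formula \eqref{eq:first} gives
\[
\delta_0(r_{j,\epsilon})=1\otimes\overline{\Li(r_{j,\epsilon})}+r_{j,\epsilon}\otimes1. \qedhere
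\]
\end{proof}

\subsection{A telescoping lemma}

In this subsection $d$ runs through one fixed residue class modulo $\gamma$, so that each $\epsilon^d$ is constant. We consider sequences in $K_N$ indexed by $d$, and identify two of them if they agree for large $d$. The field $F=K_N(X)$ embeds into this ring by $h\mapsto(h(\theta^{q^d}))_d$. It is stable under the shift $(\sigma g)(d)=g(d+\gamma)$, and it contains $\ell_{d+i}/\ell_d$ for every fixed integer $i\geq-1$.

For a word $v$ put
\[
\lambda_v(d)=\ell_d^{\,\wt v-w}\Si_{<d}(v).
\]
Let $W_m$ be the $F$-span of the $\lambda_v$ with $\wt v\leq m$. Thus $W_0=F\,\ell_d^{-w}$.

\begin{lemma}\label{lem:tele}
Let $0\leq m<w$ and $g\in W_m$. If $\sigma g-g\in W_0$, then $g\in W_0$.
\end{lemma}

\begin{proof}
Separating the summation indices which are at least $d$ from the others gives
\[
\Si_{<d+\gamma}(v)=\sum_{v=v'v''}c_{v'}\,\ell_d^{-\wt v'}\Si_{<d}(v''),
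\]
where $c_{v'}\in F$, and $c_{v'}=1$ for the empty word. Hence every $W_i$ is stable under $\sigma$.

Suppose that $m\geq1$. For $\wt v=m$ the same formula gives
\[
\sigma\lambda_v\equiv(\ell_{d+\gamma}/\ell_d)^{m-w}\lambda_v\pmod{W_{m-1}}.
\]
Choose words $v_i$ of weight $m$ such that the $\lambda_{v_i}$ form an $F$-basis of $W_m/W_{m-1}$. Write $g\equiv\sum_ih_i\lambda_{v_i}$ with $h_i\in F$. Since $\sigma g\equiv g$, each sequence $h_i(\theta^{q^d})\,\ell_d^{m-w}$ is constant for large $d$.

If $h_i\neq0$, the $\theta$-adic valuation of this sequence is $aq^d+b+(m-w)d$ for large $d$, with fixed integers $a,b$. This is not constant, because $m\neq w$. So all $h_i$ vanish and $g\in W_{m-1}$. We conclude by induction on $m$.
\end{proof}

\subsection{Solving the difference equation}

\begin{proposition}\label{prop:lower}
We have $\dim L(\mathcal E)\geq\gamma\,n(w)$.
\end{proposition}

\begin{proof}
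Let $f\in\mathcal E$ satisfy $L(f)=0$, and put $g(d)=\Si_{<d}(r_f)$. Then $g(d)$ tends to $0$.

\smallskip\noindent\textbf{Step 1.} \emph{The difference equation.}

By Proposition \ref{prop:kernel}, $r_f$ lies in $\fR_w$. By Lemma \ref{lem:trunc} there are $v_\epsilon\in\fC_{w-q}$, equal to zero if $w<q$, such that
\[
g(d)=\ell_{d-1}^{-q}\sum_{\epsilon\in\Gamma}\epsilon^{d-1}\Si_{<d}(v_\epsilon).
\]
So on each residue class modulo $\gamma$ we have $g\in W_{\max(w-q,0)}$. By \eqref{eq:rf} we also have $\sigma g-g\in W_0$. Lemma \ref{lem:tele} gives $g\in W_0=F\,\ell_{d-1}^{-w}$ on each class.

The functions $d\mapsto\epsilon^d$ form a basis of the $k_N$-valued functions on $\mathbb Z/\gamma\mathbb Z$. Hence there are $h_\epsilon\in K_N(X)$ such that, for all large $d$,
\[
g(d)=\ell_{d-1}^{-w}\sum_{\epsilon\in\Gamma}\epsilon^dh_\epsilon(\theta^{q^d}).
\]
We compare $g(d+1)-g(d)$ with \eqref{eq:rf} on each residue class and separate the characters again. This yields
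\begin{equation}\label{eq:diff}
\epsilon\,h_\epsilon(X^q)-(\theta-X)^wh_\epsilon(X)=f_\epsilon(X)\qquad(\epsilon\in\Gamma).
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{Each $h_\epsilon$ is a polynomial of degree at most $J$.}

Suppose that $h_\epsilon$ has a pole in an algebraic closure of $K_N$, and choose one, $x$, of maximal order $e$. Then $h_\epsilon(X^q)$ has a pole of order $qe$ at $x^{1/q}$. By \eqref{eq:diff}, $h_\epsilon$ has a pole of order at least $qe$ there, a contradiction.

Now fix a class $d\equiv a$ and suppose that the polynomial $\sum_\epsilon\epsilon^ah_\epsilon$ is nonzero, of degree $m$. For large $d$ in this class,
\[
\deg_\theta g(d)=\Bigl(m-\frac{w}{q-1}\Bigr)q^d+\text{constant}.
\]
As $g(d)$ tends to $0$, we get $m\leq J$. This holds for every $a$, so $\deg h_\epsilon\leq J$ for every $\epsilon$.

\smallskip\noindent\textbf{Step 3.} \emph{Counting.}

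Write $h_\epsilon=\sum_{j=0}^Jc_{j,\epsilon}(\theta-X)^j$. By \eqref{eq:diff}, the polynomial $(\theta-X)^wh_\epsilon$ lies in $K_N[X^q]=K_N[(\theta-X)^q]$. Hence $c_{j,\epsilon}=0$ unless $q\mid w+j$. Since \eqref{eq:diff} expresses $f$ linearly in terms of the $h_\epsilon$,
\[
\dim\ker L\leq\gamma\cdot\#\{j:\ 0\leq j\leq J,\ q\mid w+j\}.
\]
The proposition now follows from \eqref{eq:n}.
\end{proof}

\section{Proof of the main theorems}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The Hopf algebra and the coaction were constructed in \S\ref{sec:hopf}. Proposition \ref{prop:zeta} is the formula for $\delta$. Reducing its first tensor factor modulo $\omega$ gives the formula for $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:free}, the graded dual $\cU$ of $\cA$ is free. Its graded pieces have finite dimension. Dualizing, we get $\cA\simeq T(V)$, where $V$ is the graded dual of the span of the free generators. Proposition \ref{prop:comodule} then gives $\cZ\simeq K_N[\omega]\otimes T(V)$.

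It remains to compute $v(t)=\sum_w(\dim V_w)\,t^w$. Put $S(t)=\sum_{s\geq1,\,q\nmid s}t^s$. By Theorem \ref{thm:basis}, the Hilbert series of $\cZ$ is $1/(1-\gamma S(t))$. Therefore
\[
\frac{1}{1-\gamma S(t)}=\frac1{1-t^{q-1}}\cdot\frac1{1-v(t)},
\qquad\text{that is,}\qquad
v(t)=\frac{\gamma S(t)-t^{q-1}}{1-t^{q-1}}.
\]
The coefficient of $t^w$ in the last series is $e_N(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The primitive elements of $T(V)$ are the elements of $V$. By Theorem \ref{thm:B}, those of weight $w$ in $\cA$ therefore form a space of dimension $e_N(w)$.

The map $z\mapsto\bar z$ sends $\cP_w$ into this space. By Proposition \ref{prop:comodule}, its kernel is $K_N[\omega]\cap\cZ_w$. This has dimension $1$ if $q-1\mid w$, and $0$ otherwise. Hence $\dim\cP_w\leq\gamma\,n(w)$, with equality if and only if the map is surjective.

By Lemma \ref{lem:prim} and Proposition \ref{prop:lower}, $L(\mathcal E)$ is a subspace of $\cP_w$ of dimension at least $\gamma\,n(w)$. So $\cP_w=L(\mathcal E)$, this space has dimension $\gamma\,n(w)$, and the map is surjective.
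\end{proof}

\end{document}
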